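\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\conv}{conv}
\numberwithin{equation}{section}

\title[Isomorphisms of mutual BJ orthogonality]{Isomorphisms of mutual Birkhoff-James orthogonality on prime $C^\ast$-algebras}
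\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a bijection between infinite-dimensional prime $C^*$-algebras which preserves mutual Birkhoff-James orthogonality in both directions is a linear or conjugate-linear isometry multiplied by a scalar-valued function. Hence the undirected orthograph determines such an algebra, in particular any infinite-dimensional simple $C^*$-algebra or factor, up to isomorphism or anti-isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Perpendicularity makes sense even when a norm does not come from an inner product. A vector $a$ of a complex normed space $\cV$ is \emph{Birkhoff-James} (BJ) \emph{orthogonal} to $b$, written $a\perp b$, if
$$\|a+\lambda b\|\ge\|a\|\qquad(\lambda\in\CC).$$
Unlike its Hilbert space model, this relation has a direction. To remove it, call $a$ and $b$ \emph{mutually BJ orthogonal}, written $a\sim b$, if both $a\perp b$ and $b\perp a$. The \emph{orthograph} $\Gamma(\cV)$ is the undirected graph on the projective space $\PP(\cV)$ in which $[a]$ and $[b]$ are joined when $a\sim b$. Its cliques and its diameter were studied by Aramba\v si\'c, Guterman, Kuzma, Raji\'c and Zhilina~\cite{Sym}.

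The directed relation is known to carry much information. Its linear preservers are multiples of isometries, by Koldobsky~\cite{Kol} and Blanco-Turn\v sek~\cite{BT}. On smooth spaces of dimension at least three, linearity can be traded for bijectivity and preservation in both directions \cite{BT,Know,IT}; such maps are called \emph{BJ isomorphisms}. For $C^*$-algebras, Tanaka~\cite{Tan} described the BJ isomorphisms in the abelian case. Kuzma and Singla~\cite{KSi} proved that the relation determines a finite-dimensional algebra, and Kuzma and Stefanovi\'c~\cite{KSt} found the BJ isomorphisms of these algebras. In particular, on $M_n(\CC)$, $n\ge2$, each of them is a (conjugate-)linear isometry times a scalar-valued function. Partial classification results in infinite dimension are in~\cite{Tan2}, and the related strong BJ orthogonality is treated in~\cite{KST}.

Much less is known once the direction is forgotten. The results we are aware of concern the mutual version of strong BJ orthogonality, and they assume that the map is linear on $B(H)$ \cite{Strong} or additive on a finite-dimensional algebra \cite{Add}. There is a real obstacle here. The spaces $\ell_p$ and $\ell_q$ with conjugate exponents $p\neq q$ have isomorphic orthographs, although their directed relations are not isomorphic (Example~\ref{ex:lp}). So, in general, an edge does not remember which of its two inequalities is which. We prove that in prime $C^*$-algebras nothing is lost.

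All $C^*$-algebras are complex, and need not be unital or separable. Recall that $\A$ is \emph{prime} if $a\A b\ne0$ for all nonzero $a,b\in\A$. Simple $C^*$-algebras, von Neumann factors and irreducible $C^*$-algebras of operators are prime. A \emph{mutual BJ isomorphism} is a bijection $\Phi$, not assumed additive or continuous, such that $a\sim b$ if and only if $\Phi(a)\sim\Phi(b)$.

\begin{theorem}\label{thm:main}
Let $\Phi\colon\A\to\B$ be a mutual BJ isomorphism between infinite-dimensional prime $C^*$-algebras. Then there are a linear or conjugate-linear surjective isometry $\Psi\colon\A\to\B$ and a function $\gamma\colon\A\to\CC\setminus\{0\}$ such that
$$\Phi(a)=\gamma(a)\Psi(a),\qquad a\in\A.$$
In particular, $\Phi$ preserves the directed relation $\perp$ in both directions.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\A$ be an infinite-dimensional prime $C^*$-algebra and let $\B$ be any $C^*$-algebra. Every graph isomorphism $\Gamma(\A)\to\Gamma(\B)$ is induced by a linear or conjugate-linear surjective isometry. The two graphs are isomorphic if and only if $\A$ and $\B$ are $*$-isomorphic or $*$-anti-isomorphic.
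\end{corollary}

For algebras which contain the compact operators $\K(H)$ the isometry can be written down, and large matrix algebras are covered as well.

\begin{theorem}\label{thm:compact}
Let $H,H'$ be Hilbert spaces of dimension at least $18$, finite or infinite. Let $\K(H)\subseteq\A\subseteq B(H)$ and $\K(H')\subseteq\B\subseteq B(H')$ be $C^*$-algebras, and let $\Phi\colon\A\to\B$ be a mutual BJ isomorphism. Then there are $U,V\colon H\to H'$, both unitary or both antiunitary, and $\gamma\colon\A\to\CC\setminus\{0\}$ such that
$$\Phi(a)=\gamma(a)UaV^{-1}\quad(a\in\A)\qquad\text{or}\qquad\Phi(a)=\gamma(a)Ua^*V^{-1}\quad(a\in\A).$$
\end{theorem}

\begin{remark}
Every BJ isomorphism is a mutual one. So, for $n\ge18$, Theorem~\ref{thm:compact} gives the conclusion of \cite[Theorem 1.2]{KSt} under a weaker hypothesis. We did not try to optimize the number $18$.
\end{remark}

We prove Theorem~\ref{thm:compact} first. After recognizing the rank-one operators in the orthograph, we pass to rows and columns as in~\cite{KSt}. The main difficulty is with algebras that have no minimal projections. They have no rank-one elements, and the neighbourhood of one vertex never contains that of another, so the usual starting points are missing. We work instead with complex affine pieces of the unit sphere. Along such a piece one half of the relation $\sim$ is constant, which exposes the other half. A dimension argument shows that $\Phi$ sends complex lines in these pieces into projective lines, and from this we deduce that it preserves all projective lines.

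\section{Preliminaries}

For $a\ne0$ in a normed space $\cV$ put
$$J(a)=\{\varphi\in\cV^*;\ \|\varphi\|=1,\ \varphi(a)=\|a\|\},\qquad W_a(b)=\{\varphi(b);\ \varphi\in J(a)\}.$$
The set $W_a(b)\subseteq\CC$ is compact and convex. By the Hahn-Banach theorem it does not change if $\cV$ is replaced by a subspace containing $a$ and $b$. Our basic tool is James's criterion~\cite{James}:
\begin{equation}\label{eq:james}
a\perp b\iff0\in W_a(b).
\end{equation}
Both $\perp$ and $\sim$ are homogeneous and norm-closed. We write
$$a^\bot=\{b;\ a\perp b\},\qquad N(a)=\{b;\ a\sim b\},$$
and call the members of $N(a)$ the \emph{neighbours} of $a$. Only $0$ is its own neighbour, so mutual BJ isomorphisms fix $0$.

\begin{definition}
A \emph{flat} of dimension $d\ge1$ with centre $y\neq0$ is a set
$$Y=\{y+z;\ z\in Z,\ \|z\|<r\}$$
on which the norm is constant, where $r>0$ and $Z$ is a complex subspace of finite dimension $d$. We call $Z$ the \emph{direction space} of $Y$.
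\end{definition}

Each point of a flat is the centre of a smaller flat with the same direction space.

\begin{lemma}\label{lem:flat}
The map $J$ is constant on a flat $Y$, and distinct points of $Y$ are linearly independent. If $y_0\perp x$ for one $y_0\in Y$, then
\begin{equation}\label{eq:trace}
N(x)\cap Y=x^\bot\cap Y.
\end{equation}
\end{lemma}
\begin{proof}
Let $y_0\in Y$, $\varphi\in J(y_0)$ and $z\in Z$. Then $\bigl|\|y_0\|+\lambda\varphi(z)\bigr|\le\|y_0\|$ for all small $\lambda\in\CC$, so $\varphi(z)=0$. Hence $\varphi$ equals $\|y_0\|$ everywhere on $Y$. This gives the first two claims, and the third follows from \eqref{eq:james}.
\end{proof}

For vectors $\xi,\eta$ of a Hilbert space $H$, let $\eta\xi^*$ be the operator $\zeta\mapsto\langle\zeta,\xi\rangle\eta$. Let $\cR$ be the set of rank-one operators, $M_0(a)=\Ker(\|a\|^2-a^*a)$, and let $W(T)$ be the numerical range of a matrix $T$. Magajna~\cite{Mag} and Bhatia-\v Semrl~\cite{BS} proved that $a\perp b$ in $B(H)$ if and only if there are unit vectors $\xi_n$ with $\|a\xi_n\|\to\|a\|$ and $\langle b\xi_n,a\xi_n\rangle\to0$. Call $a\ne0$ \emph{smooth} if $\|a\|^2$ is an isolated simple eigenvalue of $a^*a$. We use the following facts.
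\begin{itemize}
\item[(O1)] If $a\ne0$ is smooth or has finite rank, then $a\perp b$ if and only if $\langle b\xi,a\xi\rangle=0$ for some unit vector $\xi\in M_0(a)$. In particular, $\eta\xi^*\perp b$ if and only if $\langle b\xi,\eta\rangle=0$.
\item[(O2)] If $a$ is not smooth, it is BJ orthogonal to every rank-one operator. If $a$ does not attain its norm, it is BJ orthogonal to every finite-rank operator.
\end{itemize}
Indeed, (O1) is a special case of the criterion above. In (O2), restricting $a$ to a closed subspace of codimension one, respectively of finite codimension, does not decrease its norm.

Prime $C^*$-algebras are of two kinds. If $\A$ has a minimal projection $p$, that is, $p\A p=\CC p\neq0$, then $p$ generates an essential ideal isomorphic to some $\K(H)$, and we may assume $\K(H)\subseteq\A\subseteq B(H)$. If it has none, then $a^*\A a$ is infinite-dimensional for every $a\ne0$.

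We also need Kadison's transitivity theorem (see \cite[2.8.3]{Dix} and \cite[2.7.5]{Ped}). Let $\pi_1,\dots,\pi_n$ be inequivalent irreducible representations of a $C^*$-algebra, and let $E_i$ be a finite-dimensional subspace of the space of $\pi_i$. Then the $C^*$-subalgebra of those $v$ for which each $E_i$ reduces $\pi_i(v)$ is mapped by restriction onto $\bigoplus B(E_i)$. Being a $*$-epimorphism, this map lifts contractions to contractions and positive elements to positive elements.

\section{Elements with prescribed neighbours}

We begin with algebras of the first kind.

\begin{lemma}\label{lem:witness}
Let $\dim H\ge18$ and $a,b,c\in B(H)$, where $\rank c\ge2$ and $a,b\notin\CC c$. Then there is a nonsmooth finite-rank operator $x\neq 0$ with $x\sim a$, $x\sim b$ and $x\not\perp c$.
\end{lemma}
\begin{proof}
Given $\xi_1,\xi_2,\eta_1,\eta_2\in H$, let $M(s)$ be the $2$-by-$2$ matrix with entries $\langle s\xi_j,\eta_i\rangle$. Consider three conditions: $M(c)$ is invertible, $M(a)$ and $M(c)$ are linearly independent, and $M(b)$ and $M(c)$ are linearly independent. Each can be satisfied, and each fails only on the zero set of a real polynomial on $H^4$. So they can be satisfied together.

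Replacing $\eta_1,\eta_2$ by linear combinations, we get $M(c)=I$. Then $M(a)$ and $M(b)$ are nonscalar. Further changes of both pairs allow us to apply any simultaneous similarity to these matrices. First make both $(2,1)$ entries nonzero, and then conjugate by $\operatorname{diag}(1,R)$. As $R\to\infty$, the two matrices divided by $R$ tend to nonzero multiples of $E_{21}$, whose numerical ranges are discs centred at $0$. We may therefore assume that
\begin{equation}\label{eq:M}
M(c)=I,\qquad0\in W(M(a))\cap W(M(b)).
\end{equation}

Choose unit vectors with $a\xi_a=\|a\|\eta_a$ if $a$ attains its norm, and put $\xi_a=\eta_a=0$ otherwise. Define $\xi_b,\eta_b$ likewise. Below, $s$ runs over $a,b,c$. Choose orthonormal $\zeta_1,\zeta_2$ perpendicular to the ten vectors $\xi_j,s^*\eta_i,\xi_a,\xi_b$. Then choose orthonormal $\omega_1,\omega_2$ perpendicular to the sixteen vectors $\eta_i,s\xi_j,s\zeta_j,\eta_a,\eta_b$. For small $\delta>0$ there are orthonormal pairs
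$$\xi_j'\in\delta\xi_j+\Span\{\zeta_1,\zeta_2\},\qquad\eta_i'\in\delta\eta_i+\Span\{\omega_1,\omega_2\},$$
and they satisfy $\langle s\xi_j',\eta_i'\rangle=\delta^2M(s)_{ij}$.

Put $v=\eta_1'\xi_1'^*+\eta_2'\xi_2'^*$, $P=v^*v$ and $Q=vv^*$. Let $P_0$ and $Q_0$ be the projections onto $\Span\{\xi_a,\xi_b\}$ and $\Span\{\eta_a,\eta_b\}$. Both $PP_0$ and $Q_0Q$ are $O(\delta)$. So, as $\delta\to0$, the linear map $w\mapsto Q_0(I-Q)w(I-P)P_0$ on $Q_0B(H)P_0$ tends to the identity, while $Q_0vP_0\to0$. For small $\delta$ we can thus find $w\in Q_0B(H)P_0$ with $\|w\|<1$ such that
$$x=v+(I-Q)w(I-P)\quad\text{satisfies}\quad Q_0xP_0=0.$$
Now $M_0(x)=\Span\{\xi_1',\xi_2'\}$, so (O1) and \eqref{eq:M} give $x\perp a$, $x\perp b$ and $x\not\perp c$. If $a$ attains its norm, then $\langle x\xi_a,\eta_a\rangle=0$ gives $a\perp x$. Otherwise $a\perp x$ by (O2). The same applies to $b$.
\end{proof}

In algebras of the second kind there is more freedom. To use it, we first pass to a separable subalgebra.

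\begin{lemma}\label{lem:sep}
Let $\A$ be prime, without minimal projections. Every countable subset of $\A$ lies in a separable $C^*$-subalgebra $\D$ which acts faithfully and irreducibly on some $H$ and contains no nonzero operator of finite rank.
\end{lemma}
\begin{proof}
We build separable $C^*$-subalgebras $\D_1\subseteq\D_2\subseteq\cdots$, with $\D_1\ne0$ containing the given set. Having $\D_n$, fix a countable dense subset $X_n$ of its positive cone. Let $\mathcal E_n$ consist of the nonzero elements $(a-\frac12)_+$ with $a\in X_1\cup\dots\cup X_n$. Choose $\D_{n+1}$ so that $e\D_{n+1}e'\ne0$ and $\dim e\D_{n+1}e=\infty$ for all $e,e'\in\mathcal E_n$. Let $\D$ be the closure of the union.

If $\mathcal I$ is a nonzero closed ideal of $\D$, some $a\in\bigcup X_n$ is at distance less than $\frac14$ from a norm-one element of $\mathcal I$. Then $0\neq e=(a-\frac12)_+\in\mathcal I$. Hence $\D$ is prime, and being separable it has a faithful irreducible representation \cite[4.3.6]{Ped}. If $\mathcal I=\D\cap\K(H)$ were nonzero, the corresponding $a$ would have essential norm less than $\frac14$. Then $e$ would have finite rank, contrary to $\dim e\D e=\infty$.
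\end{proof}

The next lemma is a standard argument on locally linearly dependent operators; compare~\cite{BrS}.

\begin{lemma}\label{lem:lld}
Let $S\subseteq B(H)$ be a finite-dimensional subspace without nonzero finite-rank operators. Let $M\subseteq H$ be finite-dimensional, and let $H_0\subseteq H$ be closed and of finite codimension. Then the set of $\xi\in H_0$ for which the map $S\to H/M$, $s\mapsto s\xi+M$, is injective is open and dense in $H_0$.
\end{lemma}
\begin{proof}
Injectivity is the nonvanishing of a Gram determinant, so it suffices to find one such $\xi$. Take $\xi\in H_0$ for which the map has the largest rank, and suppose $s_0\xi\in M$ for some $s_0\in S$. Then $s_0\zeta\in S\xi+M$ for every $\zeta\in H_0$, since otherwise $\xi+\varepsilon\zeta$ would give a larger rank for small $\varepsilon\ne0$. So $s_0$ has finite rank, and $s_0=0$.
\end{proof}

\begin{proposition}\label{prop:ext}
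Let $\A$ be prime, without minimal projections, and let $F\subseteq\A$ be finite.
\begin{itemize}
\item[(i)] Let $\psi_1,\dots,\psi_m$ be linear functionals on a finite-dimensional subspace $S\subseteq\A$. There are $0\ne x\in\A$ and $\delta>0$ such that $s\perp x$ for all $s\in F$, and
$$W_x(z)=\delta\conv\{\psi_1(z),\dots,\psi_m(z)\},\qquad z\in S.$$
\item[(ii)] Let $G\subseteq\A\setminus\Span F$ be countable. Some nonzero $x\in\A$ is a neighbour of every element of $F$ and of no element of $G$.
\end{itemize}
\end{proposition}
\begin{proof}
We may assume $0\notin F$, and we work in an algebra $\D\subseteq B(H)$ from Lemma~\ref{lem:sep} which contains all the data. For $s\in F$, a pure state that norms $s^*s$ gives an irreducible representation $\pi_s$ of $\D$ and unit vectors with $\pi_s(s)\xi_s=\|s\|\eta_s$. We arrange that any two among the $\pi_s$ and the identity representation are either equal or inequivalent. Let $M\subseteq H$ be spanned by those $\eta_s$ for which $\pi_s$ is the identity representation.

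{\bf Step 1}. \emph{Let $\xi_1,\dots,\xi_m\in H$ and $\eta_1,\dots,\eta_m\in H\ominus M$ be two orthonormal systems. Then there is a norm-one $x\in\D$ with $s\perp x$ for $s\in F$ and}
$$W_x(z)=W\bigl([\langle z\xi_j,\eta_i\rangle]_{i,j}\bigr),\qquad z\in\D.$$

By transitivity there is a contraction $v\in\D$ with $v\xi_j=\eta_j$ for all $j$ and $\pi_s(v)^*\eta_s=0$ for all $s\in F$. Let $p$ be the projection onto $E=\Span\{\xi_1,\dots,\xi_m\}$, and let $L=\{z\in\D;\ zp=0\}$. Take a strictly positive contraction $k$ in the separable $C^*$-algebra $L\cap L^*$, and put $x=v(1-k)$. Then $x\xi_j=\eta_j$ and $\|x\|=1$. Also $\pi_s(x)^*\eta_s=0$, so the functional $\langle\pi_s(\cdot)\xi_s,\eta_s\rangle\in J(s)$ annihilates $x$. Thus $s\perp x$.

For each unit vector $\zeta\in E$ the functional $z\mapsto\langle z\zeta,x\zeta\rangle$ is in $J(x)$. Numerical ranges are convex, so it remains to show that every $\varphi\in J(x)$ is a convex combination of these. Write $\varphi=\langle\rho(\cdot)\xi,\eta\rangle$ with a representation $\rho$ and unit vectors $\xi,\eta$. From $\varphi(x)=1$ we get $\rho(x)\xi=\eta$ and $\rho(k)\xi=0$. So the state $\omega=\langle\rho(\cdot)\xi,\xi\rangle$ vanishes on $L\cap L^*$, and by the Cauchy-Schwarz inequality it vanishes on $L+L^*$.

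If $pzp=0$, transitivity gives a self-adjoint $h\in\D$ which is $0$ on $E$ and the identity on $zE$. Then $z=(z-hz)+hz\in L+L^*$. Hence $\omega$ factors through the map $z\mapsto pzp$, which takes the positive cone of $\D$ onto that of $B(E)$. It follows that $\omega$ is a convex combination of vector states given by unit vectors of $E$. Since $\varphi(z)=\omega(x^*z)$, Step 1 is proved.

{\bf Step 2}. \emph{Proof of (i).} By Lemma~\ref{lem:lld}, we can choose orthonormal $\xi_1,\dots,\xi_m$ one after another so that each $z\mapsto z\xi_j$ is injective on $S$ and the sum $M'=M+S\xi_1+\dots+S\xi_m$ is direct. So there are $\eta_i^0\in H\ominus M$ such that $\langle z\xi_j,\eta_i^0\rangle$ equals $\psi_j(z)$ if $i=j$ and $0$ otherwise, for all $z\in S$. Take $\delta>0$ small. Adding to the vectors $\delta\eta_i^0$ suitable vectors perpendicular to $M'$ and to all $\eta_j^0$, we obtain an orthonormal system. Apply Step 1.

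{\bf Step 3}. \emph{Proof of (ii).} Put $S=\Span F$. Apply Lemma~\ref{lem:lld} to each $S+\CC g$. By Baire's theorem there is a unit vector $\xi$ with $g\xi\notin S\xi+M$ for all $g\in G$. By Baire's theorem again, there is a unit vector $\eta$ perpendicular to $S\xi+M$ with $\langle g\xi,\eta\rangle\ne0$ for all $g\in G$. Apply Step 1 with $m=1$.
\end{proof}

\begin{corollary}\label{cor:dep}
Let $\A$ be a prime $C^*$-algebra without minimal projections, or let $\K(H)\subseteq\A\subseteq B(H)$ with $\dim H\ge18$. Let $0\ne c\in\A$.
\begin{itemize}
\item[(i)] There exist $a,b\in\A\setminus\CC c$ with $N(a)\cap N(b)\subseteq N(c)$ if and only if $\A$ contains $\K(H)$ as above and $\rank c=1$.
\item[(ii)] $N(a)=N(c)$ if and only if $\CC a=\CC c$.
\end{itemize}
\end{corollary}
\begin{proof}
(i) Let $a,b\notin\CC c$. If there are no minimal projections, apply Proposition~\ref{prop:ext}(i) with $F=\{a,b\}$, $\psi_1(a)=\psi_2(b)=0$ and $\psi_1(c)=\psi_2(c)=1$. This gives a common neighbour of $a$ and $b$ outside $N(c)$. If $\K(H)\subseteq\A$ and $\rank c\ge2$, Lemma~\ref{lem:witness} gives one.

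If $c=\eta\xi^*$, write $\xi=\xi_1+\xi_2$ with independent summands, and put $a=\eta\xi_1^*$ and $b=\eta\xi_2^*$. Let $x\in N(a)\cap N(b)$. Then $c\perp x$ by (O1). Also $x\perp c$, by (O1) if $x$ is smooth and by (O2) if it is not.

(ii) Suppose $N(a)=N(c)$ and $\CC a\neq\CC c$. Then $a\ne0$. By (i) with $b=a$, and by symmetry, both elements have rank one. But (O1) gives
\begin{equation}\label{eq:rk1}
\eta\xi^*\sim\eta_1\xi_1^*\iff\langle\xi,\xi_1\rangle\langle\eta,\eta_1\rangle=0,
\end{equation}
so a rank-one operator is determined, up to a scalar, by its rank-one neighbours. This is a contradiction. The converse is homogeneity.
\end{proof}

Consequently, a mutual BJ isomorphism between two such algebras induces a bijection of their projective spaces. Moreover, the two algebras are of the same kind, and if they contain the compact operators, then rank-one operators are mapped onto rank-one operators.

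\section{Mutual BJ isomorphisms on algebras containing $\K(H)$}

Within this section $\Phi$ is as in Theorem~\ref{thm:compact}. A \emph{row} is the set of all $\eta\xi^*\in\cR$ with a fixed $\eta$, and a \emph{column} is the set of those with a fixed $\xi$.

\begin{lemma}\label{lem:rows}
After replacing $\Phi$ by $a\mapsto\Phi(a)^*$ if necessary, there are $U,V\colon H\to H'$, each unitary or antiunitary, such that $\Phi(\eta\xi^*)\in\CC\,(U\eta)(V\xi)^*$ for all $\xi,\eta\in H$.
\end{lemma}
\begin{proof}
We claim that independent $a,b\in\cR$ lie in a common row or column if and only if $N(a)\cap N(b)\cap\cR\subseteq N(c)$ for some $c\in\cR$ which is proportional to neither of them. If they lie in a common row or column, $c=a+b$ works by \eqref{eq:rk1}. Otherwise, let $a=\eta_1\xi_1^*$, $b=\eta_2\xi_2^*$, and suppose $c=\eta_3\xi_3^*$ satisfies the inclusion. Testing it on all $\eta\xi^*$ with $\langle\xi,\xi_1\rangle=\langle\eta,\eta_2\rangle=0$ shows that $\xi_3\in\CC\xi_1$ or $\eta_3\in\CC\eta_2$. In the same way, $\xi_3\in\CC\xi_2$ or $\eta_3\in\CC\eta_1$. Hence $c\in\CC a\cup\CC b$, which proves the claim.

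Rows and columns are the maximal subsets of $\cR$ any two members of which share a row or a column. So $\Phi$ maps these sets bijectively onto such sets. Two distinct ones meet precisely when one is a row and the other a column. Thus $\Phi$ either keeps the two types or swaps them, and taking adjoints reduces the second case to the first. Then $\Phi$ induces two bijections $\PP(H)\to\PP(H')$, one acting on $[\eta]$ and the other on $[\xi]$. By \eqref{eq:rk1}, both preserve perpendicularity in both directions. By Uhlhorn's theorem~\cite{Uhl}, such a bijection is induced by a unitary or antiunitary operator when the dimension is at least three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Let $U,V$ be as in Lemma~\ref{lem:rows}. Take a nonsmooth $a\ne0$, so that $\rank a\ge2$, and put $b=\Phi(a)$. By (O1) and (O2),
\begin{equation}\label{eq:nonsmooth}
N(a)\cap\cR=\{\eta\xi^*\in\cR;\ \langle a\xi,\eta\rangle=0\}.
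\end{equation}

We first show that $b$ is not smooth. Otherwise, (O1) gives $N(b)\cap\cR\subseteq N((b\zeta)\zeta^*)$, where $\zeta$ spans $M_0(b)$. Applying $\Phi^{-1}$, we get $N(a)\cap\cR\subseteq N(\eta_0\xi_0^*)$ for some nonzero $\xi_0,\eta_0$. As $\rank a\ge2$, there is $\xi$ with $\langle\xi,\xi_0\rangle\ne0$ and $a\xi\notin\CC\eta_0$. Choose $\eta$ with $\langle a\xi,\eta\rangle=0\ne\langle\eta,\eta_0\rangle$. Then $\eta\xi^*$ is a neighbour of $a$ but not of $\eta_0\xi_0^*$, a contradiction.

So \eqref{eq:nonsmooth} holds for $b$ too, and $\langle a\xi,\eta\rangle=0$ if and only if $\langle bV\xi,U\eta\rangle=0$. Thus the additive map $f=U^{-1}bV$ satisfies $f(\xi)=\lambda(\xi)a\xi$ for some scalars $\lambda(\xi)$. If $a\xi$ and $a\xi'$ are independent, additivity gives $\lambda(\xi)=\lambda(\xi+\xi')=\lambda(\xi')$. Since $\rank a\ge2$, it follows that $f$ is a nonzero scalar multiple of $a$. In particular $f$ is linear. Nonzero nonsmooth elements exist in $\A$, so $U$ and $V$ are both unitary or both antiunitary.

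Hence $z\mapsto U^{-1}zV$ is a linear or conjugate-linear isometry of $B(H')$ onto $B(H)$. The map $\Phi_1(a)=U^{-1}\Phi(a)V$ therefore preserves $\sim$. Up to scalars, it fixes every nonsmooth element and every rank-one element. Finally, let $a\in\A$ be any element with $\rank a\ge2$, so that $c=\Phi_1(a)$ also has rank at least two. If $a\notin\CC c$, Lemma~\ref{lem:witness} gives a nonsmooth finite-rank $x$ with $x\sim a$ and $x\not\sim c$. This is impossible, because $\Phi_1(x)$ is a nonzero multiple of $x$. Thus $\Phi(a)=\gamma(a)UaV^{-1}$ for all $a$. Undoing the possible adjoint gives the second form, with $U$ and $V$ interchanged.
\end{proof}

\section{Mutual BJ isomorphisms on algebras without minimal projections}

Throughout this section $\Phi\colon\A\to\B$ is a mutual BJ isomorphism between prime $C^*$-algebras without minimal projections. Our aim is to show that $\Phi$ preserves projective lines. Everything we prove applies to $\Phi^{-1}$ as well.

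Call $s\in\A$ \emph{soft} if it is nonzero and is not a scalar multiple of an isometry or a co-isometry. The soft elements form an open set. Isometries and co-isometries are extreme points of the unit ball, so every point of a flat is soft.

\begin{lemma}\label{lem:soft}
A soft element is the centre of flats of every finite dimension. For every $t\ne0$ there is a soft $t_0$ with $J(t_0)\subseteq J(t)$.
\end{lemma}
\begin{proof}
Let $s$ be soft with $\|s\|=1$. For $0<r<1$, let $P,Q\in\A^{**}$ be the spectral projections of $|s|$ and $|s^*|$ for $[0,r]$. For a suitable $r$ there are nonzero positive $e,f\in\A$ with $e=eP$ and $f=Qf$. Indeed, if the spectrum of $|s|$ meets $(0,1)$, take functions of $|s|$ and $|s^*|$. Otherwise $|s|$ and $|s^*|$ are projections, neither of which is a unit for $\A$, and we take $e$ and $f$ in the complementary corners.

By primeness there is $0\ne c\in f\A e$. Left multiplication by $c$ maps $c^*\A c$ injectively into $f\A e$, so $f\A e$ is infinite-dimensional. If $z\in f\A e$ and $\|z\|<1-r$, then
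$$s+z=(1-Q)s(1-P)+Q(s+z)P$$
has norm one. This proves the first claim.

For the second, take $t_0=t$ if $t$ is soft. Otherwise $\A$ is unital, and we pick a nonscalar positive invertible $h$ of norm one. If $t$ is a multiple of an isometry, put $t_0=th$. It is soft because $|t_0|=\|t\|h$. If $\langle\rho(\cdot)\xi,\eta\rangle\in J(t_0)$ with unit vectors $\xi,\eta$, then $\rho(h)\xi=\xi$, so this functional is in $J(t)$. For a co-isometry use $ht$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $Y\subseteq\A$ be a flat and let $S\subseteq\B$ be a finite-dimensional subspace.
\begin{itemize}
\item[(i)] If $\Phi(Y)\subseteq S$, then $y\mapsto[\Phi(y)]$ is a continuous injection of $Y$ into $\PP(S)$.
\item[(ii)] If $\dim Y\ge\dim S$, then $\{y\in Y;\ \Phi(y)\notin S\}$ is dense in $Y$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Injectivity follows from Lemma~\ref{lem:flat}. If continuity fails, compactness of $\PP(S)$ gives $y_k\to y$ in $Y$ with $[\Phi(y_k)]\to[\Phi(t)]$ for some $t\notin\CC y$. On $\Span(Y\cup\{t\})$ choose functionals with
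$$\psi_j(y)=e^{2\pi ij/3},\qquad\psi_j(t)=1\qquad(j=1,2,3),$$
and let $x$ be given by Proposition~\ref{prop:ext}(i) with $F=\{y\}$. For large $k$ the triangle $W_x(y_k)$ contains $0$, so $x\sim y_k$ by \eqref{eq:trace}. Hence $\Phi(x)\sim\Phi(y_k)$, and in the limit $\Phi(x)\sim\Phi(t)$. But $W_x(t)=\{\delta\}$, so $x\not\sim t$, a contradiction.

(ii) Otherwise a smaller flat of the same dimension is mapped into $S$. By (i), it is mapped continuously and injectively into a manifold of smaller dimension. This contradicts invariance of domain.
\end{proof}

The next lemma removes the hypothesis from part (i).

\begin{lemma}\label{lem:span}
Let $Y\subseteq\A$ be a flat and let $O\subseteq Y$ be nonempty and relatively open. Then $\Span\Phi(O)=\Span\Phi(Y)$, and this space is finite-dimensional.
\end{lemma}
\begin{proof}
Put $L=\Span Y$. The scalar multiples of points of $O$ contain an open subset of $L$. So a Hermitian form $q$ on $L$ with $q(z,z)=0$ for all $z\in O$ is zero. Hermitian forms on $L$ make up a finite-dimensional real space, so some finite set $F\subseteq O$ already has this property. In particular, $F$ spans $L$. We show that $\Phi(Y)$ lies in $S=\Span\Phi(F)$.

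Suppose $t\in Y$ and $\Phi(t)\notin S$. For each $s\in F$ choose a flat $Y_s$ with centre $s$ and $\dim Y_s\ge\dim S$. By Lemma~\ref{lem:cont}(ii), $Y_s$ has a countable dense subset $G_s$ with $\Phi(G_s)\cap S=\emptyset$. Apply Proposition~\ref{prop:ext}(ii) in $\B$ and pull the resulting element back by $\Phi$. We obtain $0\neq x\in\A$ with
$$F\subseteq N(x),\qquad t\notin N(x),\qquad N(x)\cap G_s=\emptyset\quad(s\in F).$$
By \eqref{eq:trace}, the set $x^\bot\cap Y_s$ has empty interior in $Y_s$.

We claim that, for $s\in F$, the set $W_x(s)$ lies on a real line through $0$. Otherwise there are $\varphi_0,\varphi_1,\varphi_2\in J(x)$ such that $\varphi_0(s)=0$ and $\varphi_1(s),\varphi_2(s)$ are independent over $\RR$. Since $Y_s\not\subseteq x^\bot$, the functional $\varphi_0$ does not vanish on the direction space of $Y_s$. Choose $z$ in that space with $\varphi_0(z)=-\varphi_1(s)-\varphi_2(s)$. For small $\varepsilon>0$ and $y=s+\varepsilon z$, the origin is interior to the triangle with vertices $\varphi_0(y),\varphi_1(y),\varphi_2(y)$. This persists for nearby points of $Y_s$, so $x^\bot\cap Y_s$ has an interior point. The claim follows.

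Therefore, for $\varphi,\psi\in J(x)$, the Hermitian quadratic form $\operatorname{Im}\bigl(\varphi(z)\overline{\psi(z)}\bigr)$ vanishes on $F$, and hence on $L$. If $\psi|_L\ne0$, then $\varphi/\psi$ is a real-valued holomorphic function on $L\setminus\Ker\psi$, so it is constant. Thus the restrictions of $J(x)$ to $L$ are either all zero, or form a set $\{r\psi|_L;\ r\in I\}$ with $\psi|_L\ne0$ and $I\subseteq\RR$. In the second case $\psi(s)\ne0$ for some $s\in F$, and $x\perp s$ forces $0\in I$. In both cases some member of $J(x)$ annihilates $L$. So $x\perp t$, and \eqref{eq:trace} gives $x\sim t$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:disc}
Let $Y\subseteq\A$ be a two-dimensional flat with centre $y$. If $\ell$ is a complex line through $y$ in the affine plane of $Y$, then $\Phi(\ell\cap Y)$ spans a two-dimensional space.
\end{lemma}
\begin{proof}
Let $S=\Span\Phi(Y)$. By Lemmata~\ref{lem:cont} and~\ref{lem:span}, we have $3\le\dim S<\infty$, and $[\Phi(\cdot)]$ is continuous on $Y$. Below, a line means a complex line in the plane of $Y$. We say that $\psi\in S^*$ \emph{kills} the line $\ell$ if $\psi\circ\Phi$ vanishes on $\ell\cap Y$.

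{\bf Step 1}. \emph{If $y_1\in Y$ and $\psi(\Phi(y_1))=0$, then $\psi$ kills some line through $y_1$.}

Proposition~\ref{prop:ext}(i), applied in $\B$, gives $x\neq0$ with $\Phi(y_1)\perp\Phi(x)$ and $W_{\Phi(x)}(z)=\{\delta\psi(z)\}$ for $z\in S$. Then $\Phi(x)\sim\Phi(y_1)$, so $x\sim y_1$. Take $\varphi\in J(x)$ with $\varphi(y_1)=0$. It vanishes on a line $\ell$ through $y_1$. By \eqref{eq:trace}, $\ell\cap Y\subseteq N(x)$. Hence $\Phi(\ell\cap Y)\subseteq N(\Phi(x))\cap S\subseteq\Ker\psi$.

{\bf Step 2}. \emph{A nonzero $\psi\in S^*$ kills at most one line through $y$.}

Suppose it kills two, $\ell_1$ and $\ell_2$. Choose $\chi\in S^*$ with $\chi(\Phi(y))\ne0$. By continuity, $\chi\circ\Phi$ has no zeros on some neighbourhood $O\subseteq Y$ of $y$. Use $\ell_1,\ell_2$ as coordinate axes. Every line through a point $(\alpha,\beta)$ meets one of the axes at a point whose coordinates have modulus at most $|\alpha|+|\beta|$. So there is a neighbourhood $O_1\subseteq O$ of $y$ such that each line which meets $O_1$ also meets $(\ell_1\cup\ell_2)\cap O$.

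Given $y_1\in O_1$, choose $\mu\in\CC$ with $(\psi-\mu\chi)(\Phi(y_1))=0$. By Step 1, $\psi-\mu\chi$ kills a line through $y_1$. This line contains a point of $O$ at which $\psi\circ\Phi$ vanishes and $\chi\circ\Phi$ does not. Hence $\mu=0$. Thus $\psi$ annihilates $\Phi(O_1)$, and Lemma~\ref{lem:span} gives $\psi=0$, a contradiction.

{\bf Step 3}. Let $E=\{\psi\in S^*;\ \psi(\Phi(y))=0\}$, so that $\dim E\ge2$. The lines through $y$ form a copy of $\PP(\CC^2)$. By Steps 1 and 2, there is a map
$$\theta\colon\PP(E)\to\PP(\CC^2)$$
which assigns to $[\psi]$ the unique line through $y$ that $\psi$ kills. Its graph is closed, because $[\Phi(\cdot)]$ is continuous, so $\theta$ is continuous. Its fibre over $\ell$ is $\PP(E_\ell)$, where $E_\ell\subseteq S^*$ is the annihilator of $\Phi(\ell\cap Y)$. Since $[\Phi(\cdot)]$ is injective on $Y$, each $E_\ell$ is a proper subspace of $E$. In particular, $\theta$ is not constant.

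Suppose $\dim E\ge3$, and choose a three-dimensional $E_0\subseteq E$ on which $\theta$ is not constant. The nonempty fibres of $\theta$ in the projective plane $\PP(E_0)$ are points or projective lines. Any two projective lines in a plane meet, so at most one fibre is a line. Then $\theta$ is a continuous injection from a nonempty open subset of a real $4$-manifold into the $2$-sphere. This contradicts invariance of domain.

So $\dim E=2$ and $\dim S=3$. Now $\theta$ is a continuous injection between $2$-spheres, and hence it is onto. Thus every $E_\ell$ is one-dimensional, which proves the lemma.
\end{proof}

We can now treat lines which do not lie in the sphere.

\begin{lemma}\label{lem:softline}
If $s_1,s_2\in\A$ are soft and $t\in\Span\{s_1,s_2\}$, then $\Phi(t)\in\Span\{\Phi(s_1),\Phi(s_2)\}$.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{lem:soft} there is a three-dimensional flat on which $J$ is contained in $J(t)$. By Lemma~\ref{lem:cont}(ii), it contains a point $t_1$ with $\Phi(t_1)\notin\Span\{\Phi(s_1),\Phi(s_2),\Phi(t)\}$. It follows that
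$$\Phi(t)\notin S_0:=\Span\{\Phi(s_1),\Phi(s_2),\Phi(t_1)\}.$$
By the same two lemmata, a three-dimensional flat with centre $s_i$ contains a point $p_i$ with $\Phi(p_i)\notin S_0$. Let $Y_i$ be the intersection of this flat with the complex line through $s_i$ and $p_i$. Lemma~\ref{lem:disc} gives
$$\Phi(Y_i)\subseteq\Span\{\Phi(s_i),\Phi(p_i)\},\qquad i=1,2.$$

On $S=S_0+\Span\{\Phi(t),\Phi(p_1),\Phi(p_2)\}$ choose a functional $\psi$ which annihilates $S_0$ and none of the three added vectors. Then $s_i$ is the only zero of $\psi\circ\Phi$ on $Y_i$. Apply Proposition~\ref{prop:ext}(i) in $\B$ to this single functional, with $F=\{\Phi(s_1),\Phi(s_2),\Phi(t_1)\}$, and pull back. We obtain $x\ne0$ with
$$x\sim t_1,\qquad x\not\sim t,\qquad N(x)\cap Y_i=\{s_i\}\quad(i=1,2).$$
By \eqref{eq:trace}, also $x^\bot\cap Y_i=\{s_i\}$.

We claim that $W_x(s_i)=\{0\}$. Put $z=p_i-s_i$ and take $\varphi_0\in J(x)$ with $\varphi_0(s_i)=0$. Then $\varphi_0(z)\ne0$, since $x\not\perp p_i$. Suppose $\varphi_1(s_i)\ne0$ for some $\varphi_1\in J(x)$. For small $\varepsilon>0$, the functional $\varphi_\varepsilon=(1-\varepsilon)\varphi_0+\varepsilon\varphi_1\in J(x)$ vanishes at
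$$s_i-\frac{\varepsilon\varphi_1(s_i)}{\varphi_\varepsilon(z)}\,z\in Y_i\setminus\{s_i\},$$
which is impossible. This proves the claim.

So every member of $J(x)$ annihilates $s_1$ and $s_2$, and therefore $x\perp t$. Moreover, $t_1\perp x$ and $J(t_1)\subseteq J(t)$ give $t\perp x$. Thus $x\sim t$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:linear}
There is a linear or conjugate-linear bijection $T\colon\A\to\B$ with $\CC\Phi(a)=\CC T(a)$ for every $a\in\A$.
\end{proposition}
\begin{proof}
Soft elements form an open set, so a finite-dimensional subspace which contains one has a basis of soft elements. By Lemma~\ref{lem:softline}, the image of a two-dimensional subspace which contains a soft element spans a two-dimensional space.

Next, let $\Pi$ be a three-dimensional subspace with a soft basis $g,g_1,g_2$. Each point of $\Pi$ lies in $\Span\{g,q\}$ for some nonzero $q\in\Span\{g_1,g_2\}$. Its image then lies in $\Span\{\Phi(g),\Phi(q)\}\subseteq\Span\{\Phi(g),\Phi(g_1),\Phi(g_2)\}$. Hence $\dim\Span\Phi(\Pi)\le3$.

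Now let $L$ be any two-dimensional subspace, and suppose $S=\Span\Phi(L)$ has dimension at least three. For each soft $g\notin L$, the preceding paragraph applied to $L+\CC g$ shows that $\dim S=3$ and $\Phi(g)\in S$. So all soft elements are mapped into a three-dimensional space. This contradicts Lemma~\ref{lem:cont}(ii), applied to a three-dimensional flat.

Thus both $\Phi$ and $\Phi^{-1}$ map projective lines into projective lines. By the fundamental theorem of projective geometry (see \cite{Faure}), $\Phi$ is induced by a bijection $T$ which is semilinear with respect to a field automorphism $\sigma$ of $\CC$. On a one-dimensional flat $\{y+\lambda z;\ |\lambda|<1\}$, the map $\lambda\mapsto[T(y)+\sigma(\lambda)T(z)]$ is continuous by Lemmata~\ref{lem:cont} and~\ref{lem:span}. Hence $\sigma$ is continuous, so it is the identity or complex conjugation.
\end{proof}

\section{Proof of the main theorem}

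It remains to show that $T$ is a multiple of an isometry. The theorem of Koldobsky and Blanco-Turn\v sek does not apply, because $T$ is only known to preserve $\sim$. We do, however, follow their idea of comparing derivatives almost everywhere. We also use a theorem of Krein, Krasnosel'skii and Milman \cite[Lemma IV.2.3]{Kato}: if $M,M'$ are finite-dimensional subspaces of a normed space and $\dim M>\dim M'$, then some nonzero $m\in M$ satisfies $\operatorname{dist}(m,M')=\|m\|$.

\begin{lemma}\label{lem:norm}
Let $\A$ be a prime $C^*$-algebra without minimal projections. A norm $\|\cdot\|'$ on $\A$ which defines the same relation $\sim$ as $\|\cdot\|$ is a constant multiple of $\|\cdot\|$.
\end{lemma}
\begin{proof}
The symbol $\perp$ will refer to the $C^*$-norm. Fix $x_0\ne0$.

{\bf Step 1}. \emph{There is a five-dimensional subspace $X\subseteq\A$ each three-dimensional subspace of which contains an element $k$ with $k\not\perp x_0$.}

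The closure of $|x_0|\A|x_0|$ is an infinite-dimensional $C^*$-algebra. So a maximal abelian subalgebra $C_0(\Omega)$ of it which contains $|x_0|$ is infinite-dimensional, and $|x_0|>0$ everywhere on $\Omega$. Let $x_0=v|x_0|$ be the polar decomposition in $\A^{**}$. Then $f\mapsto vf$ is a linear isometry of $C_0(\Omega)$ into $\A$. Choose positive norm-one $f_1,\dots,f_5\in C_0(\Omega)$ with pairwise zero products, and let $X=\Span\{vf_1,\dots,vf_5\}$.

If $|\alpha_j|>|\alpha_i|$ for all $i\ne j$, then the norming functionals of $\sum\alpha_if_i$ are a fixed unimodular multiple of probability measures on $\{f_j=1\}$. None of them annihilates $|x_0|$, so $\sum\alpha_ivf_i\not\perp x_0$. Finally, every three-dimensional subspace of $\CC^5$ contains such a vector $\alpha$. Indeed, the orthogonal projection $P$ onto it has a diagonal entry $P_{jj}\ge\frac35$, and $\alpha=Pe_j$ satisfies $\sum_{i\ne j}|\alpha_i|^2=P_{jj}-P_{jj}^2<|\alpha_j|^2$.

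{\bf Step 2}. \emph{If $S$ is a finite-dimensional subspace containing $X$ and $x_0$, then $\|\cdot\|'/\|\cdot\|$ is constant near $x_0$ in $S$.}

The relation $\perp$ is closed and the Grassmannian of $X$ is compact. So the conclusion of Step 1 holds with $x_0$ replaced by any $x$ in a small open ball $O\subseteq S\setminus\{0\}$ around $x_0$. At almost every $x\in O$ both norms are differentiable on $S$. Fix such an $x$, let $\varphi,\varphi'\in S^*$ be the two unique norming functionals, and put $K=\Ker\varphi\cap\Ker\varphi'$. By \eqref{eq:james} for both norms, $N(x)\cap S\subseteq K$.

Suppose there is $w\in\Ker\varphi\setminus K$. Given $0\ne k\in K$, the theorem quoted above gives a nonzero $m\in\Span\{k,w\}$ with $m\perp x$. As $\varphi(m)=0$, we have $m\sim x$. Hence $m\in K$, which forces $m\in\CC k$. So $k\perp x$ for every $k\in K$. Since $\dim(K\cap X)\ge3$, this contradicts the choice of $O$.

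Therefore $\Ker\varphi=\Ker\varphi'$, that is, $\varphi/\|x\|=\varphi'/\|x\|'$. The real parts of these two functionals are the derivatives of $\log\|\cdot\|$ and $\log\|\cdot\|'$ at $x$. The difference of the two logarithms is locally Lipschitz and has zero derivative almost everywhere on $O$, so it is constant on $O$.

By Step 2, the ratio of the norms is locally constant on $S_0\setminus\{0\}$ for every finite-dimensional subspace $S_0$. These sets are connected, so the ratio is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:dep}, either both algebras have minimal projections or neither has. In the first case, they contain the compact operators on infinite-dimensional Hilbert spaces, and Theorem~\ref{thm:compact} applies. The isometry it provides is onto $\B$, because $\Phi$ is.

In the second case, take $T$ from Proposition~\ref{prop:linear}. The norm $\|a\|'=\|T(a)\|$ defines the same relation $\sim$ on $\A$ as the $C^*$-norm. By Lemma~\ref{lem:norm}, a positive multiple $\Psi$ of $T$ is an isometry.
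\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Suppose $\Gamma(\A)\cong\Gamma(\B)$. An infinite-dimensional abelian subalgebra of $\A$ contains infinitely many nonzero functions with pairwise zero products, and they form a clique. Mutually BJ orthogonal unit vectors are at distance at least one, so cliques in a finite-dimensional space are finite. Hence $\B$ is infinite-dimensional.

Suppose $\B$ is not prime. Then it has nonzero closed ideals $\mathcal I_1,\mathcal I_2$ with $\mathcal I_1\mathcal I_2=0$. Take norm-one $b_i\in\mathcal I_i$ and put $c_r=b_1+rb_2$. We claim that
\begin{equation}\label{eq:twins}
N(c_r)=N(c_{r'}),\qquad r,r'\in(0,1).
\end{equation}
Both elements lie on the flat $\{b_1+\lambda b_2;\ |\lambda|<1\}$, so $c_r^\bot=c_{r'}^\bot$. Next, let $x\neq0$ and let $\varphi\in J(x)$ annihilate $c_r$. Let $p\in\B^{**}$ be the central support projection of $\mathcal I_2$, and put $\varphi_2=\varphi(p\,\cdot)$ and $\varphi_1=\varphi-\varphi_2$. Since $\|\varphi_1\|+\|\varphi_2\|=1$, we have $\varphi_i(x)=\|\varphi_i\|\|x\|$. So a positive multiple of $\varphi_1+\frac r{r'}\varphi_2$ lies in $J(x)$, and it annihilates $c_{r'}$. This proves \eqref{eq:twins}. Thus two different vertices of $\Gamma(\B)$ have the same neighbours, which by Corollary~\ref{cor:dep}(ii) does not happen in $\Gamma(\A)$. So $\B$ is prime.

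Lift the graph isomorphism to a bijection $\A\to\B$ by fixing $0$ and choosing, for each vertex, a bijection between the corresponding punctured lines. This is a mutual BJ isomorphism, and Theorem~\ref{thm:main} gives the isometry. Composing with the adjoint if necessary, we obtain a linear surjective isometry. By Kadison~\cite{Kad} and Paterson-Sinclair~\cite{PS}, it is a Jordan $*$-isomorphism multiplied by a unitary multiplier. By Herstein~\cite{Her}, a Jordan isomorphism onto a prime complex algebra is an isomorphism or an anti-isomorphism. Conversely, $*$-isomorphisms and $*$-anti-isomorphisms are linear isometries, so they induce isomorphisms of orthographs.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} is not a formal consequence of any result on BJ isomorphisms. Because duality reverses BJ orthogonality, a mutual BJ isomorphism of Banach spaces need not preserve the directed relation.

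\begin{example}\label{ex:lp}
Let $1<p<2$ and $\frac1p+\frac1q=1$. Define a bijection $j\colon\ell_p\to\ell_q$ by $j(x)_n=|x_n|^{p-2}x_n$, with $j(x)_n=0$ when $x_n=0$. By \eqref{eq:james},
$$x\perp y\ \text{ in }\ell_p\iff\sum_n\overline{j(x)_n}\,y_n=0\iff j(y)\perp j(x)\ \text{ in }\ell_q.$$
So $j$ is a mutual BJ isomorphism, and $\Gamma(\ell_p)\cong\Gamma(\ell_q)$. The two spaces are smooth and are not isomorphic, so by \cite{IT} there is no BJ isomorphism between them.
\end{example}

Primeness cannot be dropped from Theorem~\ref{thm:main}.

\begin{example}
Let $\B$ be any $C^*$-algebra that is not prime. By \eqref{eq:twins}, the map which interchanges $c_{1/2}$ and $c_{1/3}$ and fixes all other elements is a mutual BJ isomorphism. It does not preserve proportionality, so it is not an isometry multiplied by a scalar-valued function.
\end{example}

Two questions are not answered here. The first is whether mutual BJ isomorphisms of non-prime $C^*$-algebras must preserve the directed relation. The second is whether Theorem~\ref{thm:compact} holds for $M_n(\CC)$ with $2\le n\le17$. Apart from $\CC$, these matrix algebras are the only prime $C^*$-algebras that our results leave out.

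\begin{thebibliography}{99}

\bibitem{Sym} Lj. Aramba\v si\'c, A. Guterman, B. Kuzma, R. Raji\'c, S. Zhilina, Symmetrized Birkhoff-James orthogonality in arbitrary normed spaces, \emph{J. Math. Anal. Appl.} 502 (2021), 125203.

\bibitem{Strong} Lj. Aramba\v si\'c, A. Guterman, B. Kuzma, R. Raji\'c, S. Zhilina, Operators preserving mutual strong Birkhoff-James orthogonality on $B(H)$, \emph{Linear Algebra Appl.} 624 (2021), 27--43.

\bibitem{Know} Lj. Aramba\v si\'c, A. Guterman, B. Kuzma, R. Raji\'c, S. Zhilina, What does Birkhoff-James orthogonality know about the norm?, \emph{Publ. Math. Debrecen} 102 (2023), 197--218.

\bibitem{BS} R. Bhatia, P. \v Semrl, Orthogonality of matrices and some distance problems, \emph{Linear Algebra Appl.} 287 (1999), 77--85.

\bibitem{BT} A. Blanco, A. Turn\v sek, On maps that preserve orthogonality in normed spaces, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 136 (2006), 709--716.

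\bibitem{BrS} M. Bre\v sar, P. \v Semrl, On locally linearly dependent operators and derivations, \emph{Trans. Amer. Math. Soc.} 351 (1999), 1257--1275.

\bibitem{Dix} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{Faure} C.-A. Faure, An elementary proof of the fundamental theorem of projective geometry, \emph{Geom. Dedicata} 90 (2002), 145--151.

\bibitem{Her} I. N. Herstein, Jordan homomorphisms, \emph{Trans. Amer. Math. Soc.} 81 (1956), 331--341.

\bibitem{IT} D. Ili\v sevi\'c, A. Turn\v sek, Nonlinear Birkhoff-James orthogonality preservers in smooth normed spaces, \emph{J. Math. Anal. Appl.} 511 (2022), 126045.

\bibitem{James} R. C. James, Orthogonality and linear functionals in normed linear spaces, \emph{Trans. Amer. Math. Soc.} 61 (1947), 265--292.

\bibitem{Kad} R. V. Kadison, Isometries of operator algebras, \emph{Ann. of Math.} 54 (1951), 325--338.

\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

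\bibitem{Kol} A. Koldobsky, Operators preserving orthogonality are isometries, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 123 (1993), 835--837.

\bibitem{KSi} B. Kuzma, S. Singla, Birkhoff-James classification of finite-dimensional $C^*$-algebras, arXiv:2411.15273.

\bibitem{KSt} B. Kuzma, S. Stefanovi\'c, Isomorphisms of Birkhoff-James orthogonality on finite-dimensional $C^*$-algebra, arXiv:2502.07913.

\bibitem{Add} B. Kuzma, S. Stefanovi\'c, Additive preservers of mutual strong Birkhoff-James orthogonality on finite-dimensional $C^*$-algebras, arXiv:2605.08096.

\bibitem{KST} B. Kuzma, S. Stefanovi\'c, R. Tanaka, On preservers of strong Birkhoff-James orthogonality between $C^*$-algebras, arXiv:2510.24308.

\bibitem{Mag} B. Magajna, On the distance to finite-dimensional subspaces in operator algebras, \emph{J. London Math. Soc.} 47 (1993), 516--532.

\bibitem{PS} A. L. T. Paterson, A. M. Sinclair, Characterisation of isometries between $C^*$-algebras, \emph{J. London Math. Soc.} 5 (1972), 755--761.

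\bibitem{Ped} G. K. Pedersen, \emph{$C^*$-algebras and their automorphism groups}, Academic Press, 1979.

\bibitem{Tan} R. Tanaka, Nonlinear equivalence of Banach spaces based on Birkhoff-James orthogonality, II, \emph{J. Math. Anal. Appl.} 514 (2022), 126307.

\bibitem{Tan2} R. Tanaka, Banach space theoretical construction of (primitive) spectra of $C^*$-algebras and the Naimark problem revisited, arXiv:2504.05551.

\bibitem{Uhl} U. Uhlhorn, Representation of symmetry transformations in quantum mechanics, \emph{Ark. Fys.} 23 (1963), 307--340.

\end{thebibliography}

\end{document}
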